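\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\br}{\mathbf r}
\newcommand{\hh}{[\![\hbar]\!]}
\newcommand{\Ch}{\C\hh}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\BAR}{\mathrm{Bar}}
\newcommand{\COBAR}{\mathrm{Cobar}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rD}{\overline{\Delta}}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Def]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the quantization theorem\\ for 1-shifted Lie bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
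\maketitle

\begin{abstract}
We give a short proof of the theorem of Niu and Py on the quantization of 1-shifted metric Lie algebras and of their transverse Lagrangian subalgebras. The curvature of the quantized double is given by a closed formula in the Casimir tensor, with no choice of Lagrangians.

For a Manin triple, we deduce the Maurer--Cartan equation of the 1-shifted $r$-matrix from the cocommutativity of the enveloping algebra. The cocycle, co-Jacobi and Yang--Baxter identities, on which the original proof rests, are not used.

Finally, we show that if the technical assumption of the theorem is dropped, the same method gives curved quantizations of the Lagrangians, on whose modules the quantized double still acts.
\end{abstract}

\tableofcontents

\section{Introduction}

Etingof and Kazhdan \cite{EK} quantize a Lie bialgebra by way of its double. The category of modules of the double is deformed first, following Drinfeld \cite{Dr}, and the two Lagrangian subalgebras enter only afterwards. Lie bialgebras with an odd or shifted cobracket have doubles as well, and correspond to shifted Manin triples, as shown by Voronov \cite{Vo} and Pimenov \cite{Pi}.

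In \cite{NP}, Niu and Py found the quantization of these structures when the cobracket has degree $1$. It is expressed in terms of curved differential graded algebras (CDGAs), and is motivated by line operators in holomorphic-topological field theories \cite{DNP}. The purpose of this paper is to simplify the proof of their quantization theorem. It concerns the following objects.

\begin{Def}\label{Def:metric}
A \emph{1-shifted metric Lie algebra} is a finite-dimensional $\Z$-graded Lie algebra $\fg$ with a non-degenerate bilinear form $\kappa$, such that $\kappa(x,y)=0$ unless $|x|+|y|=1$, and
\begin{equation}\label{eq:kappa}
\kappa(x,y)=-\kappa(y,x),\qquad \kappa([y,x],z)=(-1)^{|x|}\kappa(y,[x,z]).
\end{equation}
A \emph{1-shifted Manin triple} $(\fg,\fh_+,\fh_-)$ is such a $\fg$ with a decomposition $\fg=\fh_+\oplus\fh_-$ into Lagrangian graded Lie subalgebras.
\end{Def}

The theorem has two parts, which are Theorems 1.3 and 1.4 of \cite{NP}. The first treats the double.

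\begin{Thm}[Section \ref{subsec:double}]\label{Thm:double}
For every 1-shifted metric Lie algebra $(\fg,\kappa)$ the following hold.
\begin{enumerate}
\item The form $\kappa$ canonically determines an invariant tensor $\Omega\in\fg\otimes\fg$ of degree $1$ with $\sigma\Omega=-\Omega$, and a central element $W\in U(\fg)$ of degree $2$.
\item With $\Delta$ the usual coproduct, $(\Delta,\hbar\Omega)$ makes $(U(\fg)\hh,\hbar^2W)$ a counital coalgebra in CDGAs. Hence $(U(\fg)\hh,\hbar^2W)\Mod$ is monoidal.
\end{enumerate}
\end{Thm}

The second treats the Lagrangians.

\begin{Thm}[Section \ref{subsec:lag}]\label{Thm:lag}
For every 1-shifted Manin triple $(\fg,\fh_+,\fh_-)$ with $\fg_2=0$ the following hold.
\begin{enumerate}
\item The cobrackets of $\fh_\pm$ deform $U(\fh_\pm)$ to DG algebras $U_\hbar(\fh_\pm)$ over $\Ch$.
\item The subalgebra $U_\hbar(\hbar\fh_\pm)$ generated by $\hbar\fh_\pm$ is a DG subalgebra, and its reduction modulo $\hbar$ is the Chevalley--Eilenberg cochain algebra $\CE^*(\fh_\mp)$.
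\item $U_\hbar(\fh_+)$ and $U_\hbar(\hbar\fh_-)$ are Koszul dual, in the sense of Proposition \ref{Prop:Koszul}.
\item $U_\hbar(\fh_+)\Mod$ is a right, and $U_\hbar(\fh_-)\Mod$ a left, module category over the monoidal category $(U(\fg)\hh,\hbar^2W)\Mod$.
\end{enumerate}
\end{Thm}

\subsection{The method and its relation to earlier work}

The proof in \cite{NP} starts from the classical theory. The cocycle identity, the coboundary formula for the cobracket and the Yang--Baxter equation are each verified by a computation with $\kappa$. A pair of Lagrangians is then chosen, and $W$ is extracted as the cubic Poincar\'e--Birkhoff--Witt (PBW) component of the square of a quadratic element. The classical identities are used to show that $W$ is central and to compute $\Delta W$, and independence of the choice comes last. We reverse this order, and none of these identities is needed. There are three steps.

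\begin{itemize}
\item We define $W$ directly, by multiplying out the symmetric tensor $\frac16[\Omega^{12},\Omega^{13}]$. It is then visibly canonical and central, and $\Delta W$ can be read off.

\item We use the following \emph{polarization} principle for graded subspaces $V,V'$ of a graded vector space:
\begin{equation}\label{eq:polar}
t\in V\otimes V',\quad \sigma t=t\qquad\Longrightarrow\qquad t\in (V\cap V')\otimes(V\cap V').
\end{equation}
It holds because $t$ lies in both $V\otimes V'$ and $V'\otimes V$. One application shows that the differential preserves $U(\fh_\pm)$. A second gives, at once, the Maurer--Cartan equation and the fact that the obstruction to $d^2=0$ lies in $\fg_2$.

\item We reduce the Maurer--Cartan equation modulo $\hbar$. This identifies the Chevalley--Eilenberg limit, and turns the Koszul duality into the classical one for an enveloping algebra.
\end{itemize}

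Several ingredients are not ours. The algebras, the twist of Section \ref{subsubsec:twist}, the use of the $r$-matrix as a twisting morphism and the $\hbar$-adic comparison with the classical case all come from \cite{NP}. Up to normalization, $W$ is the cubic Casimir element that Lebedev and Leites attach to an odd invariant form, and they also note that its coefficients are symmetric \cite[Section 4]{LL}. The tensor that we multiply out is the odd analogue of the leading term of Drinfeld's associator \cite{Dr}. Lemma \ref{Lem:delta} is the shifted form of a familiar fact about ordinary doubles \cite{ES}. Our contribution is the direct computation of $\Delta W$ and the polarization argument of Proposition \ref{Prop:MC}, which together replace the classical theory.

No result of \cite{NP} is assumed. Besides the PBW theorem, we quote only the bar--cobar formalism and its classical instance for $U(\fh)$, Theorem \ref{Thm:classical}, which involves neither a cobracket nor $\hbar$.

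\subsection{Structure of the paper and future directions}

\subsubsection*{Structure of the paper}
\begin{itemize}
\item Section \ref{sec:manin} contains two short lemmas, on the Casimir tensor and on the $r$-matrix.
\item Section \ref{sec:quant} proves Theorems \ref{Thm:double} and \ref{Thm:lag}. Its last part, Section \ref{subsubsec:curved}, is a supplement on the case $\fg_2\neq0$ and is not used in the proofs.
\end{itemize}
The correspondence between triples and bialgebras, and the application to loop algebras \cite[Theorems 1.2 and 1.5]{NP}, are separate from the quantization theorem. We neither use nor reprove them.

\subsubsection*{Future directions}
\begin{itemize}
\item The curved algebras of Section \ref{subsubsec:curved} need not be augmented. It would be good to have a form of Koszul duality for them.
\item For loop algebras $\Omega$ is an infinite sum, and one may ask whether a normally ordered version of the formula for $W$ survives.
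\end{itemize}

\subsection{Conventions}

Vector spaces are complex and $\Z$-graded, and the Koszul sign rule applies to the flip $\sigma$, to commutators and to tensor products of algebras and maps. Modules over $\Ch$ are topologically free, that is, of the form $V\hh$ in each degree, and their tensor products are $\hbar$-adically completed. The exception is $U_\hbar(\hbar\fh_\pm)$, which is generated algebraically. The differentials, curvatures and coproducts below are polynomial in $\hbar$, so completion matters only for the Koszul duality.

We write $U=U(\fg)$, with counit $\varepsilon$, and $\nabla$ for the multiplication of any number of factors. We put
\[
\rD a=\Delta a-a\otimes1-1\otimes a .
\]
By the PBW theorem, $\rD a=0$ if and only if $a\in\fg$. The map $\nabla$ is equivariant for the adjoint action of $\fg$. For $t\in\fg\otimes\fg$ and $x\in\fg$ we have
\begin{equation}\label{eq:nabla}
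[\nabla t,x]=\nabla[t,\Delta x],\qquad \rD(\nabla t)=t+\sigma t .
\end{equation}
The first identity is this equivariance, and the second is the expansion of $\Delta(yz)=\Delta y\,\Delta z$.

\section{1-shifted Manin triples}\label{sec:manin}

\subsection{The Casimir tensor}

Let $\{e_i\}$ be a homogeneous basis of $\fg$, define $e^i$ by $\kappa(e_i,e^j)=\delta_i^j$, and put $\Omega=\sum_i e_i\otimes e^i$. This tensor has degree $1$.

\begin{Lem}\label{Lem:Omega}
The tensor $\Omega$ depends only on $\kappa$. It satisfies $\sigma\Omega=-\Omega$ and $[\Delta a,\Omega]=0$ for all $a\in U$.
\end{Lem}

\begin{proof}
Put $\iota_y(u\otimes v)=\kappa(y,v)u$. An element of $\fg\otimes\fg$ is determined by its images under all $\iota_y$, and $\iota_y\Omega=y$. So $\Omega$ is independent of the basis. The basis dual to $\{e^i\}$ is $\{-e_i\}$ and $|e_i||e^i|$ is even, which gives $\sigma\Omega=-\Omega$. For $x\in\fg$, equation \eqref{eq:kappa} gives
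\[
\iota_y[\Delta x,\Omega]=[x,y]+\sum_i(-1)^{|x|(|e_i|+1)}\kappa([y,x],e^i)\,e_i=[x,y]+(-1)^{|x||y|}[y,x]=0,
\]
since only terms with $|e_i|=|x|+|y|$ contribute. As $\fg$ generates $U$, we are done.
\end{proof}

\subsection{The 1-shifted $r$-matrix}

Given a Manin triple, choose homogeneous bases $\{x_a\}$ of $\fh_+$ and $\{\epsilon^a\}$ of $\fh_-$ with $\kappa(x_a,\epsilon^b)=\delta_a^b$. The basis dual to $\{x_a,\epsilon^a\}$ is $\{\epsilon^a,-x_a\}$, so
\begin{equation}\label{eq:r}
\Omega=\br-\sigma\br,\qquad \br=\sum_a x_a\otimes\epsilon^a\in\fh_+\otimes\fh_- .
\end{equation}
The \emph{cobracket} is the map $\delta:\fg\to\fg\otimes\fg$ given by $\delta(x)=[\br,\Delta x]$.

\begin{Lem}\label{Lem:delta}
We have $\sigma\delta=\delta$ and $\delta(\fh_\pm)\subseteq\fh_\pm\otimes\fh_\pm$.
\end{Lem}

\begin{proof}
First, $\delta(x)-\sigma\delta(x)=[\Omega,\Delta x]=0$. Since $\fh_\pm$ are subalgebras and $\br\in\fh_+\otimes\fh_-$, we have $\delta(\fh_+)\subseteq\fh_+\otimes\fg$ and $\delta(\fh_-)\subseteq\fg\otimes\fh_-$. Now apply \eqref{eq:polar}.
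\end{proof}

\section{Quantization of 1-shifted Manin triples}\label{sec:quant}

\subsection{Quantization of the double}\label{subsec:double}

\subsubsection{Curved differential graded algebras}

We recall the definitions, following \cite{Po}. A \textbf{CDGA} $(A,d,w)$ is a graded algebra with a derivation $d$ of degree $1$ and an element $w$ of degree $2$, such that $d^2=[w,-]$ and $dw=0$. We omit $d$ from the notation when it is zero. A morphism $(A,d,w)\to(A',d',w')$ is a pair $(f,\alpha)$, with $f$ a map of graded algebras and $\alpha\in A'_1$, such that
\begin{equation}\label{eq:morphism}
f(da)=d'f(a)+[\alpha,f(a)],\qquad f(w)=w'+d'\alpha+\alpha^2 .
\end{equation}
Composition is $(g,\beta)\circ(f,\alpha)=(gf,\beta+g\alpha)$. In a tensor product the differentials add and the curvatures add, and so do the second components of morphisms. We write $d$ also for $d\otimes1+1\otimes d$.

A module is a graded $A$-module $M$ with an operator $d_M$ of degree $1$ such that $[d_M,a]=da$ and $d_M^2=w$. Its pullback along $(f,\alpha)$ is the restriction along $f$, with operator $d_M+\alpha$. Pullback respects composition and tensor products. Therefore the modules of a counital coalgebra in CDGAs form a monoidal category, and the modules of a comodule form a module category over it.

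Any $\beta\in A_1$ gives a \textbf{twist} $A^\beta=(A,\ d+[\beta,-],\ w+d\beta+\beta^2)$. It is a CDGA, and $(\Id,\beta):A^\beta\to A$ is an isomorphism with inverse $(\Id,-\beta)$.

\subsubsection{The curvature and the monoidal structure}

With the usual leg notation in $U^{\otimes3}$, define
\begin{equation}\label{eq:W}
\phi=[\Omega^{12},\Omega^{13}]=\Omega^{12}\Omega^{13}+\Omega^{13}\Omega^{12},\qquad W=\tfrac16\nabla\phi .
\end{equation}

\begin{Prop}\label{Prop:W}
The element $W$ is central, and $\rD W=\Omega^2$.
\end{Prop}

\begin{proof}
Each $\Omega^{ij}$ is invariant. Hence $\phi$ is invariant and $W$ is central.

Next, $\phi$ is totally symmetric. The transposition $(23)$ fixes it, because the bracket of odd elements is symmetric. Lemma \ref{Lem:Omega} gives $[\Omega^{12},\Omega^{13}+\Omega^{23}]=[\Omega^{12},(\Delta\otimes1)\Omega]=0$, so $(12)$ sends $\phi$ to
\[
[\Omega^{21},\Omega^{23}]=-[\Omega^{12},\Omega^{23}]=\phi .
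\]
In particular $\phi=[\Omega^{13},\Omega^{23}]$. Also $\phi$ lies in $U\otimes\fg\otimes\fg$, and so by symmetry in $\fg^{\otimes3}$.

For $x,y,z\in\fg$, the product $\Delta x\,\Delta y\,\Delta z$ has six mixed terms. Three have two letters on the left, and three have two letters on the right. By the symmetry of $\phi$ it follows that
\begin{equation}\label{eq:six}
\rD(\nabla\phi)=3(\nabla\otimes1)\phi+3(1\otimes\nabla)\phi .
\end{equation}
Write $\Omega=\sum a_i\otimes b_i$ with $|a_i|+|b_i|=1$. Then
\begin{align*}
\phi=[\Omega^{13},\Omega^{23}]&=\sum_{i,j}(-1)^{|b_i||a_j|}\,a_i\otimes a_j\otimes b_ib_j+\sum_{i,j}(-1)^{|a_j|}\,a_j\otimes a_i\otimes b_ib_j,\\
\phi=[\Omega^{12},\Omega^{13}]&=\sum_{i,j}(-1)^{|b_i||a_j|}\,a_ia_j\otimes b_i\otimes b_j-\sum_{i,j}(-1)^{|a_j|}\,a_ja_i\otimes b_i\otimes b_j .
\end{align*}
Apply $\nabla\otimes1$ to the first line and $1\otimes\nabla$ to the second, and add. Each of the left-hand sums becomes $\Omega^2$, and the right-hand sums cancel. So \eqref{eq:six} equals $6\Omega^2$.
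\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:double}]
The first statement follows from Lemma \ref{Lem:Omega}, formula \eqref{eq:W} and Proposition \ref{Prop:W}. In particular $(U\hh,\hbar^2W)$ is a CDGA.

For $\mathcal D=(\Delta,\hbar\Omega)$, the two conditions \eqref{eq:morphism} are $[\Omega,\Delta a]=0$ and $\rD W=\Omega^2$, so $\mathcal D$ is a morphism. Both $(\mathcal D\otimes1)\mathcal D$ and $(1\otimes\mathcal D)\mathcal D$ are equal to
\[
\big((\Delta\otimes1)\Delta,\ \hbar(\Omega^{12}+\Omega^{13}+\Omega^{23})\big).
\]
Finally $(\varepsilon,0)$ is a counit, since $\varepsilon(W)=0$ and $(\varepsilon\otimes1)\Omega=(1\otimes\varepsilon)\Omega=0$.
\end{proof}

\begin{Rem}
Two elements of $\nabla(\Sym^3\fg)$ with the same image under $\rD$ differ by an element of $\fg$, and so are equal by PBW. Hence $W$ is the curvature of \cite[Corollary 3.6]{NP}. The proof above uses only that $\Omega$ is odd, antisymmetric and invariant, and does not need it to be non-degenerate.
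\end{Rem}

\subsubsection{Twisting by the Lagrangians}\label{subsubsec:twist}

Fix a Manin triple, with no condition on $\fg_2$, and put
\[
\rho=\nabla\br,\qquad d=\hbar[\rho,-],\qquad c=W+\rho^2,\qquad \alpha=2\hbar\br .
\]
The twist of $(U\hh,\hbar^2W)$ by $\hbar\rho$ is the CDGA
\[
U_\hbar(\fg):=(U\hh,\ d,\ \hbar^2c).
\]
We transport the coalgebra structure along the isomorphism $(\Id,\hbar\rho)$. The counit is unchanged, since $\varepsilon(\rho)=0$. By \eqref{eq:nabla} and \eqref{eq:r}, the coproduct becomes
\begin{equation}\label{eq:twisted}
(\Delta,\ \hbar\Omega+\hbar\rD\rho)=\big(\Delta,\ \hbar(\br-\sigma\br)+\hbar(\br+\sigma\br)\big)=(\Delta,\alpha).
\end{equation}

Let $I_\pm$ be the augmentation ideal of $U(\fh_\pm)$. By PBW applied to the basis $\{x_a,\epsilon^a\}$, we have $I_+\cap I_-=0$ in $U$. By \eqref{eq:nabla} and Lemma \ref{Lem:delta},
\begin{equation}\label{eq:d}
dx=\hbar\nabla\delta(x)\quad(x\in\fg),\qquad\text{and hence}\qquad d\,U(\fh_\pm)\subseteq\hbar I_\pm .
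\end{equation}
The next proposition is the main step.

\begin{Prop}\label{Prop:MC}
We have $c\in\fg_2$ and $d\alpha+\alpha^2=0$.
\end{Prop}

\begin{proof}
The pair $(\Delta,\alpha)$ is a morphism of CDGAs, being a composite of such morphisms. The second condition in \eqref{eq:morphism} therefore gives
\[
\hbar^2\,\rD c=d\alpha+\alpha^2 .
\]
The right side lies in $\hbar^2(I_+\otimes I_-)$, by \eqref{eq:d} and $\br\in\fh_+\otimes\fh_-$. The left side is fixed by $\sigma$, because $\Delta$ is cocommutative. Since $I_+\cap I_-=0$, both sides vanish by \eqref{eq:polar}. Thus $c$ is primitive, and it has degree $2$.
\end{proof}

\begin{Rem}
The Yang--Baxter equation now comes out as a consequence. Indeed $\rD(dy)=2\hbar\delta(y)$ for $y\in\fg$, so applying $1\otimes\rD$ to $d\alpha+\alpha^2=0$ gives $[\br^{23},\br^{12}+\br^{13}]+[\br^{12},\br^{13}]=0$.
\end{Rem}

\begin{Rem}
Our $\delta$, $d$ and $\alpha$ are the negatives of those in \cite{NP}. We chose the sign for which \eqref{eq:twisted} holds with $\Omega=\br-\sigma\br$. Replacing $\Omega$ and $\rho$ by their negatives gives the other sign, and changes neither $W$ nor $c$.
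\end{Rem}

\subsection{Quantization of the Lagrangians}\label{subsec:lag}

We now prove Theorem \ref{Thm:lag}. Until Section \ref{subsubsec:curved} we assume $\fg_2=0$. Then $c=0$ by Proposition \ref{Prop:MC}, so $U_\hbar(\fg)$ is a DG algebra.

\subsubsection{The DG algebras and their module categories}

By \eqref{eq:d},
\[
U_\hbar(\fh_\pm):=(U(\fh_\pm)\hh,\ d)
\]
are DG subalgebras of $U_\hbar(\fg)$, and they reduce to $U(\fh_\pm)$ modulo $\hbar$. This is statement 1.

Since $\Delta$ preserves $U(\fh_\pm)$ and $\br\in\fh_+\otimes\fh_-$, the coproduct $(\Delta,\alpha)$ restricts to morphisms
\[
U_\hbar(\fh_+)\to U_\hbar(\fh_+)\otimes U_\hbar(\fg),\qquad U_\hbar(\fh_-)\to U_\hbar(\fg)\otimes U_\hbar(\fh_-).
\]
The comodule axioms for these are restrictions of the coalgebra axioms of $U_\hbar(\fg)$. That coalgebra is isomorphic to $(U\hh,\hbar^2W)$, and statement 4 follows. Explicitly, a module $N$ of $(U\hh,\hbar^2W)$ sends a module $M$ of $U_\hbar(\fh_+)$ to $M\otimes N$, with differential $d_M\otimes1+1\otimes(d_N+\hbar\rho)+2\hbar\br$.

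\subsubsection{The Chevalley--Eilenberg limit}

The algebra $B=U_\hbar(\hbar\fh_-)$ is generated over $\Ch$ by the elements $\xi^a=2\hbar\epsilon^a$. Let $\xi^\mu$ run over the ordered monomials in these, with no odd generator repeated, and let $\ell(\mu)$ be the length. By PBW for $\fh_-$, the $\xi^\mu$ are linearly independent over $\Ch$, and
\begin{equation}\label{eq:PBW}
\xi^{a_1}\cdots\xi^{a_n}\in\sum_{\ell(\mu)\le n}\C\,\hbar^{\,n-\ell(\mu)}\xi^\mu .
\end{equation}
So they form a basis of $B$. Since $[\xi^a,\xi^b]\in\hbar B$, we get $B/\hbar B=\Sym(\fh_+^*[-1])$, where $\xi^a$ is the generator dual to $x_a$. By \eqref{eq:d} and Lemma \ref{Lem:delta}, $d\xi^a$ is a $\C$-linear combination of products $\xi^b\xi^{b'}$. Hence $B$ is a DG subalgebra.

The element $\alpha=\sum x_a\otimes\xi^a$ lies in the DG subalgebra $U(\fh_+)\otimes_\C B$ of $(U\otimes U)\hh$. In this subalgebra $(d\otimes1)\alpha$ is divisible by $\hbar$. Modulo $\hbar$, the equation $d\alpha+\alpha^2=0$ therefore becomes
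\[
(1\otimes d)\alpha+\tfrac12[\alpha,\alpha]=0\qquad\text{in }\ \fh_+\otimes\Sym(\fh_+^*[-1]).
\]
This Maurer--Cartan equation for the canonical element is the formula that defines the Chevalley--Eilenberg differential on generators. Thus $B/\hbar B=\CE^*(\fh_+)$.

The element $\sigma\alpha=\sum\epsilon^a\otimes2\hbar x_a$ is also Maurer--Cartan, so the same argument applies to $U_\hbar(\hbar\fh_+)$ and gives $\CE^*(\fh_-)$. This proves statement 2.

\subsubsection{Koszul duality}

We first recall the formalism of \cite[Chapter 2]{LV}. Let $A$ be an augmented DG algebra and $C$ a conilpotent DG coalgebra. A \emph{twisting morphism} is a Maurer--Cartan element $\tau$ of the convolution algebra $\mathrm{Hom}(C,A)$ that kills the coaugmentation and takes values in the augmentation ideal. It induces a map of DG coalgebras and a map of DG algebras,
\[
f_\tau:C\to\BAR(A),\qquad g_\tau:\COBAR(C)\to A .
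\]
The components of $f_\tau$ are $\tau^{\otimes n}$ composed with the iterated reduced coproducts, and $g_\tau$ is the multiplicative extension of $\tau$. These formulas work for free modules over any commutative ring. Over $\Ch$ we apply them modulo each $\hbar^N$ and pass to the limit, so that $\BAR$ and $\COBAR$ are $\hbar$-adically completed.

\begin{Thm}[{classical; see \cite[Appendix B]{Qu}, \cite[Section 3.6]{LV}}]\label{Thm:classical}
Let $\fh$ be a graded Lie algebra over $\C$, and let $\tau_0$ be the twisting morphism $\CE_*(\fh)=\Sym(\fh[1])\to\fh[1]\to U(\fh)$. Then $f_{\tau_0}$ and $g_{\tau_0}$ are quasi-isomorphisms.
\end{Thm}

No restriction on the grading is needed here. The filtration by the number of factors from $\fh$ is exhaustive and bounded below. By PBW it reduces the statement to abelian $\fh$, where it is the Koszul property of the symmetric algebra.

Now take $A=U_\hbar(\fh_+)$, and let $C\cong\Sym(\fh_+[1])\hh$ be the \emph{graded dual} of $B$. By this we mean the topologically free module on the functionals $\eta_\mu$ dual to the basis $\xi^\mu$. By \eqref{eq:PBW}, the coefficient of $\xi^\nu$ in a product of $n$ generators vanishes modulo $\hbar^N$ once $n\ge\ell(\nu)+N$. This has two consequences.
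\begin{itemize}
\item Modulo $\hbar^N$, only finitely many of the elements $\xi^\mu\xi^{\mu'}$ and $d\xi^\mu$ involve a given $\xi^\nu$. So the transposes of the product and the differential make $C$ a DG coalgebra, coaugmented by $\varepsilon$.
\item Modulo $\hbar^N$, the reduced coproduct of $\eta_\nu$ with $n$ tensor factors vanishes for $n\ge\ell(\nu)+N$. So $C/\hbar^NC$ is conilpotent.
\end{itemize}

\begin{Prop}\label{Prop:Koszul}
The element $\alpha$ defines a twisting morphism $\tau:C\to A$, and both
\[
f_\tau:C\to\BAR\big(U_\hbar(\fh_+)\big),\qquad g_\tau:\COBAR(C)\to U_\hbar(\fh_+)
\]
are quasi-isomorphisms.
\end{Prop}

The assertion about $f_\tau$ is the meaning given to Koszul duality in \cite[Proposition 3.17]{NP}. The assertion about $g_\tau$ recovers $U_\hbar(\fh_+)$ from $U_\hbar(\hbar\fh_-)$.

\begin{proof}
By the definition of $C$, evaluation is a map of DG algebras $U(\fh_+)\otimes_\C B\to\mathrm{Hom}(C,A)$. Let $\tau$ be the image of $\alpha$. It is Maurer--Cartan by Proposition \ref{Prop:MC}, and it is a twisting morphism because $\varepsilon(x_a)=\varepsilon(\xi^a)=0$.

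By statement 2 of Theorem \ref{Thm:lag}, the reduction of $\tau$ modulo $\hbar$ is $\tau_0:\CE_*(\fh_+)\to U(\fh_+)$. Let $K$ be the cone of $f_\tau$ or of $g_\tau$. Then $K$ is topologically free, and $K/\hbar K$ is acyclic by Theorem \ref{Thm:classical}. A cocycle $z\in K$ can therefore be written as $z=dy_0+\hbar z_1$, and $z_1$ is again a cocycle because $K$ has no $\hbar$-torsion. Iterating gives $z=d\sum_{n\geq 0}\hbar^ny_n$. So $K$ is acyclic.
\end{proof}

This is statement 3, and the proof of Theorem \ref{Thm:lag} is complete.

\subsubsection{Dropping the assumption}\label{subsubsec:curved}

For $c\neq0$, Niu and Py obtain module categories by adjoining $c$ to the Lagrangians \cite[Section 3.2.3]{NP}. We show that no enlargement is needed if one adds a constant term to the differential. The obstruction to $d^2=0$ on $U(\fh)$, and the existence of a curved quantization of a finite-dimensional odd Lie bialgebra, are known from work of Merkulov; see \cite[Section 2.2]{KMW}. The point here is the compatibility with the double.

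Write $c=c_++c_-$ with $c_\pm\in\fh_\pm$. Define $\lambda:\fh_+\to\C$ by $\lambda(x)=-\frac12\kappa(x,c_-)$. This map has degree $1$, and $(\lambda\otimes1)\br=-\frac12\,1\otimes c_-$.

\begin{Prop}
For any 1-shifted Manin triple, $\lambda$ extends to a derivation of $U(\fh_+)$, and
\[
\big(U(\fh_+)\hh,\ d+\hbar\lambda,\ \hbar^2c_+\big)
\]
is a CDGA. The pair $(\Delta,\alpha)$ makes it a right comodule of $U_\hbar(\fg)$. Exchanging the tensor factors gives a left comodule with underlying algebra $U(\fh_-)\hh$.
\end{Prop}

\begin{proof}
The operator $d^2=\hbar^2[c,-]$ preserves $U(\fh_+)\hh$, and $c\in\fg$. Hence $[c_-,\fh_+]\subseteq\fh_+$. By \eqref{eq:kappa}, $\lambda$ then vanishes on $[\fh_+,\fh_+]$, so it extends to a derivation with $\lambda^2=0$.

For $x\in\fh_+$ we have $(\lambda\otimes1)\delta(x)=[(\lambda\otimes1)\br,\Delta x]=-\frac12\,1\otimes[c_-,x]$. Since $\delta(x)$ is symmetric, it follows that
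\[
[d,\lambda]x=\hbar\,\lambda\nabla\delta(x)=-\hbar[c_-,x].
\]
Hence $(d+\hbar\lambda)^2=\hbar^2[c_+,-]$. Moreover $\lambda(c_+)=0$ for degree reasons, and $dc=0$ gives $dc_+=-dc_-\in\hbar(I_+\cap I_-)=0$. So we have a CDGA.

The first condition in \eqref{eq:morphism} for $(\Delta,\alpha)$ follows from that for $U_\hbar(\fg)$, because $\Delta\lambda=(\lambda\otimes1)\Delta$. Since $d\alpha+\alpha^2=0$, the second condition reads
\[
\hbar^2\Delta c_+=\hbar^2(c_+\otimes1+1\otimes c)+\hbar(\lambda\otimes1)\alpha ,
\]
which holds because the last term is $-\hbar^2\,1\otimes c_-$. The comodule axioms involve only $\Delta$ and $\alpha$, and hold as before.
\end{proof}

\begin{thebibliography}{KMW}

\bibitem[DNP]{DNP} T. Dimofte, W. Niu and V. Py, \emph{Line operators in 3d holomorphic QFT: meromorphic tensor categories and dg-shifted Yangians}, arXiv:2508.11749.

\bibitem[Dr]{Dr} V. G. Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J. 1 (1990), 1419--1457.

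\bibitem[EK]{EK} P. Etingof and D. Kazhdan, \emph{Quantization of Lie bialgebras, I}, Selecta Math. 2 (1996), 1--41.

\bibitem[ES]{ES} P. Etingof and O. Schiffmann, \emph{Lectures on quantum groups}, International Press, 1998.

\bibitem[KMW]{KMW} A. Khoroshkin, S. Merkulov and T. Willwacher, \emph{On quantizable odd Lie bialgebras}, arXiv:1512.04710.

\bibitem[LL]{LL} A. Lebedev and D. Leites, \emph{Shapovalov determinant for loop superalgebras}, arXiv:1309.2542.

\bibitem[LV]{LV} J.-L. Loday and B. Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. 346, Springer, 2012.

\bibitem[NP]{NP} W. Niu and V. Py, \emph{1-shifted Lie bialgebras and their quantizations}, arXiv:2503.08770.

\bibitem[Pi]{Pi} S. Pimenov, \emph{Shifted Poisson and Batalin--Vilkovisky structures on the derived variety of complexes}, arXiv:1511.00946.

\bibitem[Po]{Po} L. Positselski, \emph{Differential graded Koszul duality: an introductory survey}, Bull. Lond. Math. Soc. 55 (2023), 1551--1640.

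\bibitem[Qu]{Qu} D. Quillen, \emph{Rational homotopy theory}, Ann. of Math. 90 (1969), 205--295.

\bibitem[Vo]{Vo} Th. Voronov, \emph{Graded manifolds and Drinfeld doubles for Lie bialgebroids}, arXiv:math/0105237.

\end{thebibliography}

\end{document}
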